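\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\dmax}{d_{max}}
\newcommand{\ball}{\overline{B}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{A Short Proof of the Hypercube Partition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vander Woude, Dixon, Pavan, Radcliffe, and Vinodchandran proved that $\R^d$ has an explicit partition into half-open unit hypercubes such that no closed $\ell_\infty$ ball of radius $\frac1{2d}$ meets more than $d+1$ of them. We prove this theorem in half a page. Given $\vec x\in\R^d$, put $s_0=0$ and $s_i=\lfloor x_i+(1+\frac1d)s_{i-1}\rfloor$. The level sets of $(s_1,\dots,s_d)$ are unit hypercubes. If the recursion is run on two points at distance at most $\frac1d$, the gap between the two runs grows by $0$ or $1$ at each step, and the theorem follows at once.

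We complement this with two short, independent arguments for known results. One covers the whole family of reclusive partitions from the original paper. The other shows that neither parameter can be improved for unit hypercube partitions.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A randomized algorithm can round a noisy estimate so that its answer has only a few likely values. This device appears in space-bounded derandomization~\cite{SZ}, in saving random bits across adaptive calls~\cite{HK}, and in multi-pseudodeterministic algorithms~\cite{Gol}. A deterministic rounding rule divides $\R^d$ into cells, one for each output, and the possible answers correspond to the cells that the noise can reach. Vander Woude, Dixon, Pavan, Radcliffe, and Vinodchandran~\cite{GoR} captured this in the following definition.

\begin{definition}[Secluded Partition~\cite{GoR}]
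Let $k\in\N$ and $\epsilon>0$. A partition of $\R^d$ is \emph{$(k,\epsilon)$-secluded} if no closed $\ell_\infty$ ball of radius $\epsilon$ meets more than $k$ of its members. Here $k$ is the \emph{degree} and $\epsilon$ is the \emph{tolerance}. A \emph{unit hypercube} is a translate of $[0,1)^d$, and a \emph{unit hypercube partition} is a partition into such sets.
\end{definition}

The integer grid has degree $2^d$. The main theorem of~\cite{GoR} lowers the degree to $d+1$ while keeping the tolerance of order $1/d$.

\begin{theorem*}[Hypercube Partition Theorem~\cite{GoR}]
In every dimension $d$, some explicit and efficiently computable unit hypercube partition of $\R^d$ is $(d+1,\frac1{2d})$-secluded.
\end{theorem*}

Secluded partitions have since been used in replicable learning~\cite{Rep,CBPV} and in differential privacy~\cite{GKKM}. The only proof of the theorem that we have seen is the original one, which places the hypercubes on the lattice of a \emph{reclusive} matrix. It expresses adjacency in terms of corners, estimates alternating sums, and classifies the lattice vectors of norm at most $1$ by a case analysis. It then shows that non-adjacent hypercubes are far apart, and bounds the cliques of the adjacency graph by a coloring. A separate computation shows that the hypercubes form a partition.

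\subsection{Our Contributions}

Our contribution is a proof of the same theorem, with the same constants, closed balls, and half-open hypercubes, that needs none of those steps. It consists of the recursion
\[
  s_0=0,\qquad s_i=\floor{x_i+\left(1+\tfrac1d\right)s_{i-1}}
\]
and one induction on $i$. The only tools are the triangle inequality and the monotonicity of the floor function. The recursion is also the rounding algorithm, and it takes $O(d)$ operations.

The partition itself is not new: with its coordinates reversed, it is one of the reclusive partitions of~\cite{GoR}. The simplification comes from describing it by a single running integer.

The theorem is obtained in~\cite{GoR} as a special case of a statement about all reclusive matrices. So that nothing is lost, we give a short proof of that statement too. We also include a direct proof that the two parameters are optimal for unit hypercube partitions. We do not revisit the impossibility results of~\cite{GoR} for members of arbitrary shape.

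\section{Main Results and Proof Outlines}\label{sec:results}

We first state the theorem with the partition written out.

\begin{theorem}[Hypercube Partition Theorem]\label{thm:main}
Let $d\in\N$. For $\vec x\in\R^d$ define
\begin{equation}\label{eq:rec}
  s_0(\vec x)=0,\qquad
  s_i(\vec x)=\floor{x_i+\left(1+\tfrac1d\right)s_{i-1}(\vec x)}\quad(1\le i\le d).
\end{equation}
The level sets of the map $\vec s=(s_1,\dots,s_d)\colon\R^d\to\Z^d$ form a $(d+1,\frac1{2d})$-secluded unit hypercube partition of $\R^d$.
\end{theorem}

\begin{proof}[Proof Outline]
Compare the runs of~\eqref{eq:rec} on two points of a ball. The multiplier $1+\frac1d$ is just large enough that the gap between the runs never shrinks, and just small enough that it grows by at most $1$ per step. By the first property, the last integer $s_d$ determines the hypercube within the ball. By the second, $s_d$ takes at most $d+1$ values there.
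\end{proof}

\subsection{Reclusive Partitions}

Following~\cite{GoR}, an upper triangular $d\times d$ matrix $A=(a_{ij})$ is \emph{reclusive} if $1=a_{ii}>a_{i,i+1}>\dots>a_{id}>0$ for each $i$. With the convention $a_{i,d+1}=0$, its \emph{reclusive distance} is
\[
  \Delta_A=\min_{1\le i<j\le d+1}\,(a_{i,j-1}-a_{ij}).
\]
This agrees with the definition in~\cite{GoR}, since every difference between two of the numbers $a_{ii},\dots,a_{i,d+1}$ is a sum of consecutive differences.

\begin{theorem}[Partition Theorem~\cite{GoR}]\label{thm:reclusive}
For every reclusive matrix $A$, the family $\Part_A=\{A\vec m+[0,1)^d:\vec m\in\Z^d\}$ is a $(d+1,\Delta_A/2)$-secluded partition of $\R^d$.
\end{theorem}

\begin{proof}[Proof Outline]
After summation by parts, each coordinate is rounded with an offset that is a weighted average of the integers already produced. Averaging forces two nearby runs to differ by a vector in $\{0,1\}^d$ or in $\{0,-1\}^d$.
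\end{proof}

\subsection{Optimality of the Parameters}

The degree bound in the next statement is from~\cite{GoR}, and the tolerance bound is from Vander Woude's dissertation~\cite{Thesis}.

\begin{theorem}[Optimality for Unit Hypercube Partitions]\label{thm:opt}
If a unit hypercube partition of $\R^d$ is $(k,\epsilon)$-secluded, then $k\ge d+1$. If $k=d+1$, then $\epsilon\le\frac1{2d}$.
\end{theorem}

\begin{proof}[Proof Outline]
At least $d+1$ members meet at a corner of a hypercube. If there are no others, then the partition changes $d$ times per unit length along one of the edges at that corner. Two of these changes are within $\frac1d$ of each other.
\end{proof}

\section{Related Work in Mathematics}\label{sec:related}

\paragraph{Lebesgue's tilings (1921)}
The idea of shifting layers of cubes so that at most $d+1$ meet at a point is due to Lebesgue~\cite{Leb}; see Ivanov~\cite{Iva} for an exposition. His shifts are powers of $\frac12$, which suffice for dimension theory but give an exponentially small tolerance.

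\paragraph{Freudenthal's triangulation (1942)}
Two integer points are joined by an edge of Freudenthal's triangulation~\cite{Fre} when their difference is a nonzero vector in $\pm\{0,1\}^d$. This is the relation that appears in Section~\ref{sec:reclusive}. Edelsbrunner and Kerber~\cite{EK} use the same triangulation to study distorted cubical grids.

\paragraph{Partitions with other members}
There are simple constructions of degree $d+1$ if one does not insist on unit hypercubes or on the exact tolerance. The scheme of Hoza and Klivans~\cite{HK} chooses among $d+1$ shifted grids, and the analysis in~\cite{GoR} gives it tolerance $\frac1{6(d+1)}$ at diameter $1$. Ghentiyala, Kamath, Kumar, and Manurangsi~\cite{GKKM} modify it to work at many radii at once. Dunkelman et al.~\cite{DGK} construct $(d+1)$-colored tilings, with tiles of volume at most $1$, in which tiles of one color are $\Omega(1/d)$ apart. These results do not give Theorem~\ref{thm:main}.

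\paragraph{Reclusive partitions (2022)}
The closest work is~\cite{GoR} itself. It contains the lattices we use. It also locates a point by rounding one coordinate at a time, in the manner of Babai's nearest plane algorithm~\cite{Bab}. Our integer $s_d$, reduced modulo $d+1$, is the coloring of~\cite{GoR}, and the vectors in $\pm\{0,1\}^d$ above are the partial sums of its ``weak-alt-1'' sequences. What we have not seen elsewhere is the one-variable recursion~\eqref{eq:rec}, the gap argument that goes with it, and the averaging argument of Section~\ref{sec:reclusive}.

\section{Organization}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main} and depends on no other section. Sections~\ref{sec:reclusive} and~\ref{sec:opt} prove Theorems~\ref{thm:reclusive} and~\ref{thm:opt}. Section~\ref{sec:rounding} records the cost of rounding, and Section~\ref{sec:future} concludes.

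\section{Notation}\label{sec:notation}

\begin{itemize}
\item $\N=\{1,2,\dots\}$ and $[d]=\{1,\dots,d\}$.
\item $\dmax(\vec x,\vec y)=\|\vec x-\vec y\|_\infty$, and $\ball_\epsilon(\vec p)$ is the closed ball of radius $\epsilon$ about $\vec p$ in this metric.
\item The $i$th \emph{side} of the hypercube $\vec a+[0,1)^d$ is the interval $[a_i,a_i+1)$.
\end{itemize}

\section{The Hypercube Partition}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The level sets are unit hypercubes.} Let $\vec n\in\Z^d$ and put $n_0=0$. By~\eqref{eq:rec}, we have $\vec s(\vec x)=\vec n$ if and only if
\begin{equation}\label{eq:cube}
  x_i\in n_i-\left(1+\tfrac1d\right)n_{i-1}+[0,1)\qquad\text{for all } i\in[d].
\end{equation}

\emph{Gaps grow by $0$ or $1$.} Let $\dmax(\vec x,\vec y)\le\frac1d$, and put $g_i=|s_i(\vec x)-s_i(\vec y)|$, so that $g_0=0$. We show by induction on $i\in[d]$ that
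\[
  g_{i-1}\le g_i\le g_{i-1}+1 .
\]
Write $g=g_{i-1}$. The earlier steps give $g\le i-1\le d-1$. Let $u\ge v$ be the two numbers whose floors are taken at step $i$. By the triangle inequality, $u-v$ is within $\frac1d$ of $(1+\frac1d)g$:
\[
  g+\frac{g-1}{d}\;\le\;u-v\;\le\;g+\frac{g+1}{d}.
\]
Hence $v+g\le u\le v+g+1$. (The lower bound is trivial if $g=0$.) Since $g$ is an integer, taking floors gives $g\le\floor u-\floor v\le g+1$, which is the claim.

\emph{Counting.} Any two points of a closed ball of radius $\frac1{2d}$ are within $\frac1d$ of each other, so their gaps satisfy
\[
  0=g_0\le g_1\le\dots\le g_d\le d .
\]
Because $g_d\le d$, the integer $s_d$ takes at most $d+1$ values on the ball. Because $g_d=0$ forces every $g_i$ to vanish, points of the ball with the same value of $s_d$ lie in the same hypercube. So the ball meets at most $d+1$ hypercubes.
\end{proof}

\begin{remark}[Coloring]
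Give each hypercube the color $s_d\bmod(d+1)$. Points of different hypercubes at distance at most $\frac1d$ have $1\le g_d\le d$, so they receive different colors.
\end{remark}

\begin{remark}[Larger Boxes]
Step $i$ uses only that $g\le i-1$. The proof therefore remains valid if step $i$ uses the multiplier $1+\frac1i$ and we assume only $|x_i-y_i|\le\frac1i$. This gives a unit hypercube partition in which every translate of the box $[0,1]\times[0,\frac12]\times\dots\times[0,\frac1d]$ meets at most $d+1$ members.
\end{remark}

\section{Reclusive Partitions}\label{sec:reclusive}

\begin{proof}[Proof of Theorem~\ref{thm:reclusive}]
Write $\Delta=\Delta_A$, and put $w_{ij}=a_{i,j-1}-a_{ij}$ for $1\le i<j\le d+1$. For each $i$, these weights are at least $\Delta$ and sum to $1$. Change the integer coordinates from $\vec m$ to $n_j=m_j+\dots+m_d$, with $n_{d+1}=0$. Summation by parts gives $(A\vec m)_i=n_i-\sum_{j>i}w_{ij}n_j$. Thus $\vec x\in A\vec m+[0,1)^d$ if and only if
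\begin{equation}\label{eq:avg}
  n_i=\Big\lfloor x_i+\sum_{j=i+1}^{d+1}w_{ij}n_j\Big\rfloor\qquad\text{for all } i\in[d].
\end{equation}
These equations determine $n_d,\dots,n_1$ in turn from $\vec x$, so $\Part_A$ is a partition.

Let $\dmax(\vec x,\vec y)\le\Delta$ and put $\delta_j=n_j(\vec x)-n_j(\vec y)$. We show by downward induction on $i$ that $\delta_i,\dots,\delta_{d+1}$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. This holds for $i=d+1$, since $\delta_{d+1}=0$. For $i\le d$, the two numbers rounded in~\eqref{eq:avg} differ by
\[
  t=x_i-y_i+\sum_{j>i}w_{ij}\delta_j .
\]
If $\delta_j=0$ for all $j>i$, then $|t|\le\Delta\le1$, and so $|\delta_i|\le1$. Otherwise, exchanging $\vec x$ and $\vec y$ if necessary, the $\delta_j$ with $j>i$ lie in $\{0,1\}$. Both values occur, because $\delta_{d+1}=0$. The weighted sum then lies in $[\Delta,1-\Delta]$, so $0\le t\le1$ and $\delta_i\in\{0,1\}$. This completes the induction.

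Put $\sigma=n_1+\dots+n_d$. Then $|\sigma(\vec x)-\sigma(\vec y)|=\sum_j|\delta_j|\le d$, and this is zero only if $\vec x$ and $\vec y$ lie in the same hypercube. So on a closed ball of radius $\Delta/2$, the integer $\sigma$ takes at most $d+1$ values and determines the hypercube.
\end{proof}

\begin{remark}[Origin of the Recursion]
Take $a_{ij}=1-\frac{j-i}{d}$ for $i\le j\le d$, a matrix displayed for $d=5$ in~\cite[Section~7.2]{GoR}. Then $w_{ij}=\frac1d$ for $j\le d$. In terms of $\sigma_i=n_i+\dots+n_{d+1}$, equation~\eqref{eq:avg} reads $\sigma_i=\lfloor x_i+(1+\frac1d)\sigma_{i+1}\rfloor$. This is~\eqref{eq:rec} with the coordinates reversed. Its last value $\sigma_1=\sum_j j\,m_j$ is the linear form that~\cite{GoR} uses for its coloring.
\end{remark}

\section{Optimality of the Degree ($k$) and the Tolerance ($\epsilon$)}\label{sec:opt}

This section is included to show that Theorem~\ref{thm:main} is sharp. We claim no novelty for it, and we have not compared the argument with the one in~\cite{Thesis}.

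\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Translate so that $X=[0,1)^d$ is a member. Two disjoint hypercubes have disjoint sides in some coordinate. Comparing with $X$ therefore gives the following fact.
\begin{itemize}
\item[$(*)$] If a member contains a point with $j$th coordinate $1$ and all other coordinates in $[0,1)$, then its $j$th side is $[1,2)$.
\end{itemize}
Fix $a\in(0,1)$ with $1-a\le\epsilon$. For $J\subseteq[d]$, let $\vec q_J$ have coordinates $1$ on $J$ and $a$ elsewhere. All these points lie in $B=\ball_\epsilon((1,\dots,1))$. Let $Y_j$ be the member containing $\vec q_{\{j\}}$. By $(*)$, $Y_j$ can contain $\vec q_J$ only if $j\in J$. So $X,Y_1,\dots,Y_d$ are distinct and all meet $B$, which proves $k\ge d+1$.

Now let $k=d+1$. No other member meets $B$, so for each nonempty $J$ there is $j\in J$ with $\vec q_J\in Y_j$. Starting from $J=[d]$, delete such an index $j$ repeatedly until one index remains. After permuting coordinates, the remaining index is $d$. For each $j<d$, the $d$th side of $Y_j$ then contains $1$ as well as $a$. Hence it is $[\theta_j,\theta_j+1)$ with $0<\theta_j<1$.

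Call the $d$th coordinate the height. Let $L_0$ be the vertical line through $\vec q_\emptyset$, and for $1\le j<d$ let $L_j$ be the vertical line through $\vec q_{\{j\}}$. The partition cuts each line into consecutive half-open unit intervals. On $L_0$, mark the three members at heights $[-1,0)$, $[0,1)$, and $[1,2)$. On $L_j$ with $j\ge1$, mark the two members at heights $[\theta_j-1,\theta_j)$ and $[\theta_j,\theta_j+1)$. By $(*)$, these two have $j$th side $[1,2)$, so they miss the other lines. Thus all the marked members are distinct.

Two of the $d+1$ numbers $0,\theta_1,\dots,\theta_{d-1},1$ differ by at most $\frac1d$. If $\epsilon>\frac1{2d}$, both lie in an open interval $I=(c-\epsilon,c+\epsilon)$, and $I$ meets $[0,1)$. The ball $\ball_\epsilon((1,\dots,1,c))$ contains the points of all $d$ lines with height in $I$. It meets at least one marked member on each line, and each of the two numbers in $I$ contributes one more. So it meets at least $d+2$ members, a contradiction.
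\end{proof}

\section{Application to Deterministic Rounding}\label{sec:rounding}

It remains to check that the partition is efficiently computable.

\begin{proposition}[Efficient Computation of Representatives]
In the partition of Theorem~\ref{thm:main}, the least corner of the hypercube containing $\vec x$ can be computed with $O(d)$ arithmetic operations and $d$ floors. The integers $s_i(\vec x)$ have absolute value less than $2d(\|\vec x\|_\infty+1)$.
\end{proposition}

\begin{proof}
Run~\eqref{eq:rec}. By~\eqref{eq:cube}, the $i$th coordinate of the corner is $s_i-(1+\frac1d)s_{i-1}$. With $M=\|\vec x\|_\infty+1$ we have $|s_i|\le M+(1+\frac1d)|s_{i-1}|$. Therefore $|s_i|\le Md\big((1+\frac1d)^d-1\big)<2Md$.
\end{proof}

Rounding each point to this corner moves it by less than $1$ and sends every closed ball of radius $\frac1{2d}$ to at most $d+1$ points. These are the properties on which the pseudodeterministic algorithms of~\cite{GoR} rely.

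\section{Conclusions and Future Work}\label{sec:future}

The Hypercube Partition Theorem follows from one fact about the recursion~\eqref{eq:rec}: the gap between two nearby runs grows by $0$ or $1$ at each step.

For members of arbitrary shape and diameter at most $1$, a $(d+1,\epsilon)$-secluded partition must have $\epsilon\le\frac{\ln(d+1)}{d}$~\cite{Near}, and we do not know whether the logarithm can be removed. It would also be interesting to know whether an equally simple recursion gives an explicit partition that performs, at all radii simultaneously, as well as the random partitions of~\cite{GKKM}.

\end{document}
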